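\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathcal L^1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{spt}

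\begin{document}
\title{Removing the Cantor part of a $\BV$ function\\
in arbitrary metric measure spaces
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 26B30, 46E36.
\hfill\break {\it Keywords\,}: metric measure space, special function of bounded
variation, Cantor part, jump part, strict convergence, coarea formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every function of bounded variation on a metric measure space
becomes a special function of bounded variation after the addition of a
continuous function. The added function can be chosen uniformly small, and so
that the total variation changes arbitrarily little. In particular, the jumps
are preserved exactly. We assume no completeness, doubling condition or
Poincar\'e inequality, and the functions may be vector-valued. The main tool is
a splitting of the variation measure into a diffuse part and a jump part that
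relies only on the coarea formula.
\end{abstract}

\section{Introduction}

The derivative of a $\BV$ function on $\R^n$ consists of an absolutely
continuous part, a jump part and a Cantor part. Functions without Cantor part
form the class $\SBV$ of \cite{ADG}, in which free discontinuity problems are
usually posed; for the approximation of $\SBV$ functions by simpler ones, see
\cite{CFI,dPFP}. Ambrosio, Miranda and Pallara \cite{AMP} extended the
decomposition to \emph{PI spaces}, that is, complete metric spaces with a
doubling measure and a $(1,1)$-Poincar\'e inequality. In that setting Lahti
\cite[Theorem 1.1]{L-Appr} proved that every real-valued $u\in\BV(\Om)$ is a
strict and uniform limit of functions $u_i\in\SBV(\Om)$ with
$\mathcal H(S_{u_i}\setminus S_u)=0$. Here $S_u$ is the jump set and $\mathcal H$
is the codimension one Hausdorff measure. This approximation creates almost no
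new jump points, but it may alter or erase the existing jumps.

Later work gave approximation in the $\BV$ and $L^\infty$ norms by functions with
$\mathcal H(S_{u_i})<\infty$, see \cite{L-DC}, and a Lusin approximation by
functions with semicontinuous approximate limits, see \cite{LN}. All three
results use fine potential theory for $p=1$, and through it both the doubling
condition and the Poincar\'e inequality. We show that, for removing the Cantor
part, no geometric assumption is needed and the jumps need not be touched.

\begin{theorem}\label{thm:main}
Let $X$ be a metric space with a Borel regular measure $\mu$ that is positive
and finite on balls. Let $\Om\subset X$ be open and let $u\in\BV(\Om;\R^m)$.
Then there is a sequence $(u_i)\subset\SBV(\Om;\R^m)$ such that
\begin{itemize}
\item $u_i\to u$ in $L^1(\Om;\R^m)$ and $\|Du_i\|(\Om)\to\|Du\|(\Om)$,
\item the differences $u_i-u$ are continuous and tend to zero uniformly in $\Om$,
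\item each component of $u_i$ has the same jump part as the corresponding
component of $u$,
\item $\|D(u_i-u)\|(\Om)\to 2\|Du\|^c(\Om)$.
\end{itemize}
\end{theorem}

In a PI space, with $m=1$, it follows that $S_{u_i}=S_u$ and that the jump has
the same height at every point of this set. The further properties obtained in
\cite{L-Appr}, such as $u_i\ge u$ and the preservation of boundary values, can be
kept as well; see Corollary \ref{cor:PI}. The continuity of $u_i-u$ seems to be
new even in $\R^n$. It cannot be improved to any fixed modulus of continuity, and
the constant $2$ cannot be lowered; see Example \ref{ex:modulus} and Proposition
\ref{prop:lower}.

Outside PI spaces, the jump part $\|Du\|^j$ and the Cantor part $\|Du\|^c$ first
have to be defined. This cannot be done by means of a jump set, since the two
measures can be equal and nonzero (Example \ref{ex:comb}). In Section
\ref{sec:jump} we define them by lifting $\|Du\|$ to $\Om\times\R$ with the coarea
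formula, and we check that in PI spaces this gives the decomposition of
\cite{AMP}. The definition is justified in general by the following result,
which is proved in Section \ref{sec:continuous} and on which Theorem
\ref{thm:main} is based.

\begin{theorem}\label{thm:structure}
With $X$ and $\Om$ as above, let $u\in\BV(\Om)$. Then $u=f+w$, where
$f\in\BV(\Om)$ is continuous and $w\in\SBV(\Om)$. Moreover,
\begin{equation}\label{eq:distance}
\|Du\|^j(\Om)\le\inf\big\{\|u-f\|_{\BV(\Om)}:\ f\in\BV(\Om)\textrm{ continuous}\big\}
\le 2\|Du\|^j(\Om).
\end{equation}
\end{theorem}

Thus the functions without jump part form exactly the norm closure of the
continuous $\BV$ functions. This is a $\BV$ counterpart of the density of
continuous functions in Newton-Sobolev spaces on locally complete spaces, due to
Eriksson-Bique and Poggi-Corradini \cite{EP}.

Several ideas below have precedents. Liftings of $Du$ to $\Om\times\R$ are well
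known in Euclidean spaces \cite{DM,JJ}, and our definition of the jump part is
close in spirit to Ambrosio's chain rule criterion for $\SBV$ \cite{A-SBV}.
Proposition \ref{prop:tube}(1) replaces Lahti's theorem \cite{L-SP} that in PI
spaces strict convergence gives pointwise convergence off the jump set, along a
subsequence. Truncation between two barriers is used in \cite[Section 3]{L-DC}.

\section{Preliminaries}\label{sec:prelim}

We fix a metric space $(X,d)$ and a Borel regular outer measure $\mu$ with
$0<\mu(B)<\infty$ for every ball $B$. Such a space is separable. The letters
$\Om,W,U$ denote open subsets of $X$. The space $\R^m$ carries the Euclidean
norm, and is dropped from the notation when $m=1$. A local property is one that
holds in some neighborhood of each point. For a finite Borel measure $\lambda$ we
denote by $\lambda^s$ its singular part with respect to $\mu$, and by
$\lambda|_A$ its restriction to $A$. We set $\dist(x,\emptyset)=\infty$.

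For $v\in\liploc(W;\R^m)$, let $g_v$ be the minimal $1$-weak upper gradient of
$v$; see \cite[Chapter 2]{BB} and \cite[Chapter 6]{HKST}. We use only the
following rules, valid a.e.\ for Lipschitz maps $\Phi$ and real-valued
$\eta\in\liploc(W)$:
\[
g_{v+w}\le g_v+g_w,\qquad g_{\Phi\circ v}\le\Lip(\Phi)g_v,\qquad
g_{\eta v}\le|\eta|g_v+|v|g_\eta,
\]
and $g_v=g_w$ a.e.\ on any measurable set where $v-w$ is constant.

Suppose that the Lipschitz functions $\eta_k$ form a locally finite partition of
unity in $W$, and that $v_k$ is locally Lipschitz near $W\cap\supp\eta_k$. Then
for $v:=\sum_k\eta_kv_k$ and any $u\colon W\to\R^m$,
\begin{equation}\label{eq:glue}
g_v\le\sum_k\eta_kg_{v_k}+\sum_kg_{\eta_k}|v_k-u|\quad\textrm{a.e. in }W.
\end{equation}
Indeed, the rules give this with $u$ replaced by any constant $c\in\mathbb Q^m$,
and then we let $c\to u(x)$. If $W$ is covered by balls $B_k$ with
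$2B_k\subset W$, we obtain such a partition with $\eta_k=0$ outside $2B_k$ by
taking Lipschitz functions $\chi_{B_k}\le\psi_k\le\chi_{2B_k}$ and setting
$\eta_k:=\psi_k\prod_{l<k}(1-\psi_l)$.

Following \cite{M}, the total variation of $u\in L^1_{\loc}(W;\R^m)$ is
\[
\|Du\|(W):=\inf\Big\{\liminf_{i\to\infty}\int_Wg_{v_i}\,d\mu:\
v_i\in\liploc(W;\R^m),\ \int_W|v_i-u|\,d\mu\to0\Big\}.
\]
When this is finite, we call $(v_i)$ an \emph{optimal sequence} for $u$ in $W$ if
$\int_W|v_i-u|\,d\mu\to0$ and $\int_Wg_{v_i}\,d\mu\to\|Du\|(W)$. The space
$\BV(W;\R^m)$ consists of those $u$ for which
$\|u\|_{\BV(W)}:=\|u\|_{L^1(W)}+\|Du\|(W)$ is finite. We write
$P(E,W):=\|D\chi_E\|(W)$. For $m=1$, in PI spaces this is the total variation used in
\cite{L-Appr}, by \cite[Theorem 5.47]{BB} and \cite[Lemma 3.2]{L-Appr}; for its
equivalence with other definitions in complete spaces, see \cite{ADM,APS}. For
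$m\ge2$ in $\R^n$, it measures the gradient in the operator norm.

The total variation is a seminorm with values in $[0,\infty]$, it ignores locally
constant functions, and it is lower semicontinuous under convergence in $L^1(W)$.
Hence $\BV(W;\R^m)$ is complete. The components of $u$ satisfy
$\|Du^k\|(W)\le\|Du\|(W)\le\sum_l\|Du^l\|(W)$. For real-valued $u,w$, the locality
of $g$ gives
\begin{equation}\label{eq:submod}
\|D\min\{u,w\}\|(W)+\|D\max\{u,w\}\|(W)\le\|Du\|(W)+\|Dw\|(W).
\end{equation}
If $u,w\in L^1(W)$, then $u-w$ is the Bochner integral over $t\in\R$ of
$\chi_{\{u>t\}}-\chi_{\{w>t\}}$. Since a lower semicontinuous seminorm is a
supremum of continuous linear functionals,
\begin{equation}\label{eq:minkowski}
\|D(u-w)\|(W)\le\int_{\R}\|D(\chi_{\{u>t\}}-\chi_{\{w>t\}})\|(W)\,dt.
\end{equation}
The integrand is Borel, because the function inside it is right-continuous in
$t\ne0$ as an element of $L^1(W)$.

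The next two facts are from \cite[Theorem 3.4, Proposition 4.2]{M}. We recall the
proofs, to show that they need no assumption on the space.

\begin{lemma}
If $\|Du\|(\Om)<\infty$, then
$\|Du\|(A):=\inf\{\|Du\|(W):A\subset W\subset\Om\}$ defines a finite Borel measure
on $\Om$. If $u\in\BV(\Om)$, then for all Borel sets $A\subset\Om$,
\begin{equation}\label{eq:coarea}
\|Du\|(A)=\int_\R P(\{u>t\},A)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The total variation is monotone, and superadditive on disjoint open sets. By
Carath\'eodory's criterion, it is enough to prove countable subadditivity on open
sets. By \eqref{eq:glue}, $\|Du\|(W)\le\sum_k\|Du\|(U_k)$ whenever $W$ has a
partition of unity as above with $W\cap\supp\eta_k\subset U_k$. Given
$W=\bigcup_lW_l$, put $Z_n:=\bigcup_{l\le n}\{x:\dist(x,X\setminus W_l)>1/n\}$.
These sets increase to $W$, and $\dist(Z_n,X\setminus Z_{n+1})>0$. Cutoffs built
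from distance functions therefore give
\[
\|Du\|(Z_n)\le\sum_l\|Du\|(W_l),\qquad
\|Du\|(W)\le\|Du\|(Z_{n+1})+\sum_{k\ge n}\|Du\|(Z_{k+2}\setminus\overline{Z_k}).
\]
The last series converges, since annuli of equal parity are disjoint. Now let
$n\to\infty$.

It suffices to prove \eqref{eq:coarea} for open $A=W$. One inequality is
\eqref{eq:minkowski} with $w=0$. For the other, let $v\in\liploc(W)$ with
$v,g_v\in L^1(W)$. Testing with $\min\{1,(v-t)_+/a\}$ as $a\to0$, we see that for
a.e.\ $t$, $P(\{v>t\},W)$ is at most the derivative of the increasing function
$t\mapsto\int_{\{v\le t\}}g_v\,d\mu$. Thus
$\int_\R P(\{v>t\},W)\,dt\le\int_Wg_v\,d\mu$. Apply this to an optimal sequence
for $u$, pass to a subsequence along which almost all superlevel sets converge,
and use lower semicontinuity and Fatou's lemma.
\end{proof}

By outer regularity, the triangle inequality, \eqref{eq:submod} and
\eqref{eq:minkowski} hold as inequalities between measures when the variations
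are finite, and $\|Dv\|\le g_v\mu$ for locally Lipschitz $v$. If $(v_i)$ is
optimal for $u$ in $W$, then $\liminf_i\int_Ug_{v_i}\,d\mu\ge\|Du\|(U)$ for all
$U\subset W$, and the total masses converge. By the portmanteau theorem,
\begin{equation}\label{eq:weak}
\int_W\eta g_{v_i}\,d\mu\to\int_W\eta\,d\|Du\|\quad\textrm{and}\quad
\limsup_{i\to\infty}\int_Fg_{v_i}\,d\mu\le\|Du\|(F)
\end{equation}
for bounded continuous $\eta$ and relatively closed $F\subset W$.

\begin{lemma}\label{lem:barrier}
Let $u\in\BV(W;\R^m)$. Let $b\colon W\to\R^m$ and $\omega\colon W\to(0,\infty)$ be
continuous, with $|u-b|\le\omega/2$ a.e. Then $u$ has an optimal sequence $(v_i)$
in $W$ with $|v_i-b|\le\omega$ everywhere.
\end{lemma}

\begin{proof}
By continuity, we can cover $W$ by balls $B_k$ with $2B_k\subset W$, and find
closed balls $K_k\subset\R^m$, such that
\[
\overline B(b(y),\omega(y)/2)\subset K_k\subset\overline B(b(y),\omega(y))
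\quad\textrm{for all }y\in2B_k.
\]
Let $(\eta_k)$ be the associated partition of unity, $p_k$ the nearest point
projection onto $K_k$, and $(w_i)$ any optimal sequence. Put
$v:=\sum_k\eta_k\,p_k\circ w_{i_k}$. Then $|v-b|\le\omega$ by convexity. Since
$p_k$ is $1$-Lipschitz and $p_k\circ u=u$ a.e.\ in $2B_k$, we have
$\|v-u\|_{L^1(W)}\le\sum_k\|w_{i_k}-u\|_{L^1(W)}$, and by \eqref{eq:glue}
\[
\int_Wg_v\,d\mu\le\sum_k\int_W\eta_kg_{w_{i_k}}\,d\mu
+\sum_k\Lip(\eta_k)\|w_{i_k}-u\|_{L^1(W)}.
\]
Given $\eps>0$, by \eqref{eq:weak} we can take the indices $i_k$ so large that
these two bounds are less than $\eps$ and $\|Du\|(W)+\eps$, respectively.
\end{proof}

For continuous functions, this allows us to remove the singular part in a given
open set.

\begin{lemma}\label{lem:smooth}
Let $f\in\BV(\Om;\R^m)$ be continuous, let $W\subset\Om$, let
$\omega\colon W\to(0,\infty)$ be continuous, and let $\eps>0$. Then there is a
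continuous $h\in\BV(\Om;\R^m)$ such that $h=0$ on $\Om\setminus W$,
$|h|\le\omega$ on $W$, $\|h\|_{L^1(\Om)}<\eps$, $\|Dh\|(\Om\setminus W)=0$, and
\[
f+h\in\liploc(W;\R^m),\qquad\int_Wg_{f+h}\,d\mu<\|Df\|(W)+\eps.
\]
In particular $\|Dh\|(\Om)<2\|Df\|(W)+\eps$, and if $\|Df\|^s(\Om\setminus W)=0$,
then $\|D(f+h)\|\ll\mu$. If $m=1$, we can take $h\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\omega\le\dist(\cdot,X\setminus W)$. Take a partition of unity
$(\eta_k)$ in $W$ such that $\omega$ is bounded away from zero on each $2B_k$. For
small enough $c_k>0$, the function $\psi:=\sum_kc_k\eta_k\in\liploc(W)$ satisfies
$0<\psi\le\omega/2$ and $\int_W(\psi+g_\psi)\,d\mu<\eps/2$. Lemma
\ref{lem:barrier} with $b=f$ gives $v\in\liploc(W;\R^m)$ with $|v-f|\le\psi$ and
$\int_Wg_v\,d\mu<\|Df\|(W)+\eps/2$. On $W$, let $h:=v-f$ if $m\ge2$ and
$h:=v-f+\psi$ if $m=1$. The zero extension of $h$ is continuous in $\Om$.

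It remains to prove $\|Dh\|(\Om)\le\|Dh\|(W)$. For $\delta>0$, the map
$R_\delta(y):=(1-\delta/|y|)_+y$ is $1$-Lipschitz. Take an optimal sequence $(h_i)$
for $h$ in $W$ with $|h_i-h|\le\delta/2$. Then $R_\delta\circ h_i$ vanishes where
$|h|<\delta/2$, so its zero extension is locally Lipschitz in $\Om$. Hence
$\|D(R_\delta\circ h)\|(\Om)\le\|Dh\|(W)$, and we let $\delta\to0$.
\end{proof}

\section{The jump part and the Cantor part}\label{sec:jump}

In this section all functions are real-valued. For $u,w\in\BV(\Om)$ and Borel sets
$G\subset\Om\times\R$, with sections $G_t:=\{x:(x,t)\in G\}$, define the finite
measures
\[
\nu_u(G):=\int_\R P(\{u>t\},G_t)\,dt,\qquad
\nu_{u,w}(G):=\int_\R\|D(\chi_{\{u>t\}}-\chi_{\{w>t\}})\|(G_t)\,dt.
\]
Let $\pi\nu$ denote the projection to $\Om$ of a measure $\nu$ on $\Om\times\R$. By
\eqref{eq:coarea}, \eqref{eq:minkowski} and the triangle inequality,
\begin{equation}\label{eq:lift}
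\pi\nu_u=\|Du\|,\qquad\|D(u-w)\|\le\pi\nu_{u,w},\qquad
|\nu_u-\nu_w|\le\nu_{u,w}\le\nu_u+\nu_w.
\end{equation}

\begin{definition}\label{def:jump}
Write $\nu_u=\nu_u^j+\nu_u^d$, where $\nu_u^j$ is absolutely continuous and
$\nu_u^d$ is singular with respect to $\|Du\|\otimes\Leb$. The \emph{jump part},
the \emph{diffuse part} and the \emph{Cantor part} of $\|Du\|$ are
\[
\|Du\|^j:=\pi\nu_u^j,\qquad\|Du\|^d:=\pi\nu_u^d,\qquad\|Du\|^c:=(\|Du\|^d)^s.
\]
We say that $u\in\SBV(\Om)$ if $\|Du\|^c=0$. The class $\SBV(\Om;\R^m)$ consists of
the maps whose components are in $\SBV(\Om)$.
\end{definition}

The jump part need not be singular with respect to $\mu$; consider
$u=\chi_{(0,1)}$ on $\R$ with $\mu=\Leb+\delta_0$. Writing
$\|Du\|^{js}:=(\|Du\|^j)^s$, we have
\begin{equation}\label{eq:singular}
\|Du\|^s=\|Du\|^c+\|Du\|^{js}.
\end{equation}

Note that $\nu_u^d$ is singular with respect to $\sigma\otimes\Leb$ for \emph{every}
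finite Borel measure $\sigma$ on $\Om$. Indeed, $\nu_u$ is concentrated on
$A\times\R$ for some Borel set $A$ with $\sigma|_A\ll\|Du\|$. So the decompositions
of $\nu_u$ and $\nu_w$ can both be computed with respect to
$(\|Du\|+\|Dw\|)\otimes\Leb$, and \eqref{eq:lift} gives
\begin{equation}\label{eq:jump comparison}
|\nu_u^j-\nu_w^j|\le|\nu_u-\nu_w|\le\nu_{u,w}.
\end{equation}
By Fubini's theorem, $\nu_u^j$ does not charge the graph of any Borel function. The
definition commutes with restriction to open subsets, and adding a constant to $u$
only translates $\nu_u$ vertically.

Let us compare with the usual notions. In a PI space, $u^\wedge$ and $u^\vee$ denote
the lower and upper approximate limits of $u$, and $S_u:=\{u^\wedge<u^\vee\}$. The
set $S_u$ is $\mu$-negligible and $\sigma$-finite for $\mathcal H$. For a set $E$ of
finite perimeter in $\Om$, the measure $P(E,\cdot)$ is comparable to $\mathcal H$
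restricted to the measure-theoretic boundary $\partial^*E$. For these facts see
\cite[Theorems 5.3 and 5.4]{A1} and \cite[Theorems 4.6 and 5.3]{AMP}.

\begin{proposition}\label{prop:PI}
In a PI space, $\|Du\|^j=\|Du\||_{S_u}$ and $\|Du\|^c=\|Du\|^s|_{\Om\setminus S_u}$.
Thus Definition \ref{def:jump} agrees with that of \cite{AMP}.
\end{proposition}

\begin{proof}
If $x\in\partial^*\{u>t\}$, then $u^\wedge(x)\le t\le u^\vee(x)$. So the restriction
of $\nu_u$ to $(\Om\setminus S_u)\times\R$ is concentrated on the graph of $u^\vee$.
The restriction to $S_u\times\R$ is absolutely continuous with respect to
$\sigma\otimes\Leb$, where $\sigma$ is a finite measure equivalent to
$\mathcal H|_{S_u}$. The claims follow.
\end{proof}

We return to general spaces. The following lemma takes the place of the Poincar\'e
inequality in our arguments.

\begin{lemma}\label{lem:cut}
Let $(v_i)$ be optimal for $u\in\BV(\Om)$, let $W\subset\Om$, and let $I\subset\R$ be
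an interval. Let $\phi$ be a bounded function with $\|D\phi\|(W)<\infty$ that
vanishes a.e.\ on $W\cap\{u\notin I\}$. Then for all $\tau>0$,
\[
\limsup_{i\to\infty}\Big(\|D\phi\|\big(W\cap\{\dist(v_i,I)\ge\tau\}\big)
-\frac1\tau\int_W|\phi|g_{v_i}\,d\mu\Big)\le0.
\]
\end{lemma}

\begin{proof}
Let $\eta_i:=\min\{1,\dist(v_i,I)/\tau\}$, so that $g_{\eta_i}\le g_{v_i}/\tau$. Take
an optimal sequence $(\phi_l)$ for $\phi$ in $W$ that is uniformly bounded and
converges a.e. Applying the Leibniz rule to $(1-\eta_i)\phi_l$ and letting
$l\to\infty$, by \eqref{eq:weak} and dominated convergence we get
\[
\|D((1-\eta_i)\phi)\|(W)\le\|D\phi\|(W)-\int_W\eta_i\,d\|D\phi\|
+\frac1\tau\int_W|\phi|g_{v_i}\,d\mu.
\]
Since $|\eta_i\phi|\le|\phi|\,|v_i-u|/\tau\to0$ in $L^1(W)$, the lower limit of the
left-hand side is at least $\|D\phi\|(W)$. This gives the claim.
\end{proof}

For a Borel function $v$ and $\tau>0$, define the tube
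$T(v,\tau):=\{(x,t)\in\Om\times\R:|t-v(x)|<\tau\}$, and let $O(v,\tau)$ be its
complement in $\Om\times\R$. The tube has $\|Du\|\otimes\Leb$-measure
$2\tau\|Du\|(\Om)$, whatever $v$ is. Therefore
\begin{equation}\label{eq:theta}
\theta_u(\tau):=\sup_v\nu_u^j(T(v,\tau))\to0\quad\textrm{as }\tau\to0.
\end{equation}
In contrast, $\nu_u^d$ concentrates in thin tubes around an optimal sequence.

\begin{proposition}\label{prop:tube}
Let $(v_i)$ be optimal for $u\in\BV(\Om)$ and let $\tau>0$.
\begin{enumerate}[(1)]
\item We have $\nu_u^d(O(v_i,\tau))\to0$ as $i\to\infty$.
\item If $w\in\BV(\Om)$ and $|u-w|\le\delta\le\tau$ a.e., then
\[
\limsup_{i\to\infty}\nu_{u,w}(O(v_i,2\tau))\le\frac\delta\tau\|Du\|(\Om).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a Borel set $N$ with $(\|Du\|\otimes\Leb)(N)=0$ and $\nu_u^d=\nu_u|_N$. Fix
$t$ such that $\|Du\|(N_t)=0$ and $E:=\{u>t\}$ has finite perimeter in $\Om$; almost
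every $t$ qualifies. Let $F\subset N_t$ be relatively closed in $\Om$, and let
$W_\rho:=\{x\in\Om:\dist(x,F)<\rho\}$. We apply Lemma \ref{lem:cut} in $W_\rho$ twice,
with $\phi=\chi_E$, $I=(t,\infty)$ and with $\phi=1-\chi_E$, $I=(-\infty,t]$. Adding
the results and using \eqref{eq:weak}, we obtain
\[
\limsup_{i\to\infty}P(E,F\cap\{|v_i-t|\ge\tau\})
\le\frac1\tau\limsup_{i\to\infty}\int_{W_\rho}g_{v_i}\,d\mu
\le\frac1\tau\|Du\|(W_{2\rho}).
\]
As $\rho\to0$, the right-hand side tends to $\|Du\|(F)/\tau=0$. A finite Borel measure
on a metric space is inner regular with respect to closed sets, and so
$P(E,N_t\cap\{|v_i-t|\ge\tau\})\to0$. Now integrate in $t$, using dominated
convergence.

(2) The function $\phi_t:=\chi_{\{u>t\}}-\chi_{\{w>t\}}$ vanishes a.e.\ where
$u\notin I:=[t-\delta,t+\delta]$. By Lemma \ref{lem:cut}, for a.e.\ $t$,
\[
\limsup_{i\to\infty}\Big(\|D\phi_t\|(\{|v_i-t|\ge2\tau\})
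-\frac1\tau\int_\Om|\phi_t|g_{v_i}\,d\mu\Big)\le0.
\]
The expression in parentheses is bounded above by $\|D\phi_t\|(\Om)$, which is
integrable in $t$. The claim follows from the reverse Fatou lemma, because
$\int_\R|\phi_t|\,dt=|u-w|\le\delta$.
\end{proof}

We need two consequences of part (2).

\begin{proposition}\label{prop:invariance}
If $u,f\in\BV(\Om)$ and $f$ is continuous, then $\|D(u+f)\|^j=\|Du\|^j$. If in
addition $\|Df\|\ll\mu$, then $\|D(u+f)\|^c=\|Du\|^c$.
\end{proposition}

\begin{proof}
Let $U\subset\Om$ be bounded and let $0<\delta\le\tau$. Choose $c\in\R$ with
$\|Du\|(\{f\in c+\delta\Z\})=0$, and put $W:=U\setminus\{f\in c+\delta\Z\}$. There is a
locally constant function $\kappa$ on $W$ with $0<f-\kappa<\delta$. Then
$w:=u+f-\kappa$ belongs to $\BV(W)$, $|u-w|\le\delta$, and $\|Dw\|^j=\|D(u+f)\|^j$ in
$W$. Let $(v_i)$ be optimal for $u$ in $W$ and let
$O_i:=O(v_i,2\tau)\subset W\times\R$. By \eqref{eq:jump comparison},
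\[
\|D(u+f)\|^j(U)\ge\nu_w^j(O_i)\ge\nu_u^j(O_i)-\nu_{u,w}(O_i)
\ge\|Du\|^j(U)-\theta_u(2\tau)-\nu_{u,w}(O_i).
\]
Let $i\to\infty$, then $\delta\to0$, and then $\tau\to0$. Proposition
\ref{prop:tube}(2) and \eqref{eq:theta} give $\|D(u+f)\|^j(U)\ge\|Du\|^j(U)$. The
opposite inequality follows by symmetry, so the two measures are equal. If
$\|Df\|\ll\mu$, then also $\|D(u+f)\|^s=\|Du\|^s$, and we use \eqref{eq:singular}.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\mu(W)<\infty$, $w\in\BV(W)$ and $\eps>0$. Then there is $\xi\in\BV(W)$, taking
values in a set of the form $c+\delta\Z$, such that
$\|D(w-\xi)\|(W)\le2\|Dw\|^d(W)+\eps$.
\end{lemma}

\begin{proof}
Let $0<a\le\tau$ and let $(v_i)$ be optimal for $w$. Since $\nu_{w-a}$ is a vertical
translate of $\nu_w$, by \eqref{eq:lift} we have
$\nu_{w,w-a}(T(v_i,2\tau))\le2\nu_w(T(v_i,3\tau))$. Together with Proposition
\ref{prop:tube}(2), this gives
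\[
\int_\R P(\{t<w\le t+a\},W)\,dt=\nu_{w,w-a}(W\times\R)
\le2\|Dw\|^d(W)+2\theta_w(3\tau)+\frac a\tau\|Dw\|(W).
\]
Choose $\tau$ and then $\delta$ so that the right-hand side is less than
$2\|Dw\|^d(W)+\eps$ for all $a\le\delta$. Let $\xi_c(x)$ be the smallest element of
$c+\delta\Z$ that is at least $w(x)$. Then $\{\xi_c>t\}=\{w>c+k\delta\}$ for
$c+k\delta\le t<c+(k+1)\delta$, and so by \eqref{eq:minkowski},
\[
\|D(\xi_c-w)\|(W)\le\sum_{k\in\Z}\int_0^\delta
P(\{c+k\delta<w\le c+k\delta+a\},W)\,da.
\]
The mean value of the right-hand side over $c\in(0,\delta)$ is
$\delta^{-1}\int_0^\delta\int_\R P(\{t<w\le t+a\},W)\,dt\,da$. Hence $\xi:=\xi_c$ works
for some $c$.
\end{proof}

\section{Continuous $\BV$ functions}\label{sec:continuous}

Our aim here is Theorem \ref{thm:structure}. We construct a continuous function by
forcing $u$ into thinner and thinner tubes. The first lemma shows that each such step
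removes, up to a small error, only jumps.

\begin{lemma}\label{lem:one step}
Let $(v_i)$ be optimal for $u\in\BV(\Om)$. For all but countably many $\delta>0$, the
functions
\[
w_i:=\min\{v_i+\delta,\max\{u,v_i-\delta\}\}\in\BV(\Om)
\]
converge to $u$ in $L^1(\Om)$ and satisfy, with some numbers $\eps_i\to0$,
\begin{align}
\|Dw_i\|^s+\|D(u-w_i)\|^s&\le\|Du\|^s,\label{eq:step1}\\
\|Dw_i\|^c(\Om)&\ge\|Du\|^c(\Om)-\eps_i,\label{eq:step2}\\
\|D(u-w_i)\|(\Om)&\le2\big(\|Du\|^j(\Om)-\|Dw_i\|^j(\Om)\big)+\eps_i.\label{eq:step3}
\end{align}
\end{lemma}

\begin{proof}
Clearly $|w_i-u|\le|v_i-u|$. Put $a_i:=\max\{u,v_i-\delta\}$. By \eqref{eq:submod},
\begin{align*}
\|Da_i\|(\Om)&\le\|Du\|(\Om)+\|Dv_i\|(\Om)-\|D\min\{u,v_i-\delta\}\|(\Om),\\
\|Dw_i\|(\Om)&\le\|Da_i\|(\Om)+\|Dv_i\|(\Om)-\|D\max\{a_i,v_i+\delta\}\|(\Om).
\end{align*}
The last functions on these lines differ from $u-\delta$ and $u+\delta$, respectively,
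by at most $|v_i-u|$. Thus lower semicontinuity yields
\begin{equation}\label{eq:no increase}
\limsup_{i\to\infty}\|Dw_i\|(\Om)\le\|Du\|(\Om).
\end{equation}

Split $\Om\times\R$ into the sets $T_i$, $\Gamma_i$ and $V_i$ where $|t-v_i(x)|$ is
less than, equal to, and greater than $\delta$. For all but countably many $\delta$ we
have $\nu_u(\Gamma_i)=0$ for every $i$; fix such a $\delta$. In the open set
$\{|v_i-t|<\delta\}$, the sets $\{w_i>t\}$ and $\{u>t\}$ coincide. In the open set
$\{|v_i-t|>\delta\}$, the function $\chi_{\{w_i>t\}}$ is locally constant. Hence, with
$\beta_i:=\nu_{w_i}|_{\Gamma_i}$,
\begin{equation}\label{eq:pieces}
\nu_{w_i}=\nu_u|_{T_i}+\beta_i\qquad\textrm{and}\qquad
\nu_{u,w_i}\le\nu_u|_{V_i}+\beta_i.
\end{equation}
Moreover, $\{w_i>t\}=(\{u>t\}\cup\{v_i>t+\delta\})\cap\{v_i>t-\delta\}$. By
\eqref{eq:submod}, \eqref{eq:coarea} and the fact that $\nu_u(\Gamma_i)=0$, it follows
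that $\pi\beta_i\le2\|Dv_i\|\ll\mu$. Adding the two relations in \eqref{eq:pieces},
projecting, and taking singular parts, we get \eqref{eq:step1}.

The measure $\beta_i$ is concentrated on two graphs. Thus $\nu_{w_i}^j=\nu_u^j|_{T_i}$
and $\nu_{w_i}^d\ge\nu_u^d|_{T_i}$. Since $\nu_u^d(V_i)\to0$ by Proposition
\ref{prop:tube}(1), we obtain \eqref{eq:step2}. Finally, \eqref{eq:pieces} and
\eqref{eq:no increase} give
\[
\beta_i(\Om\times\R)=\|Dw_i\|(\Om)-\|Du\|(\Om)+\nu_u(V_i)\le\nu_u(V_i)+o(1),
\]
and so $\|D(u-w_i)\|(\Om)\le2\nu_u(V_i)+o(1)=2\nu_u^j(V_i)+o(1)$. This is
\eqref{eq:step3}.
\end{proof}

\begin{proposition}\label{prop:continuous}
Let $u\in\BV(\Om)$ and $\eps>0$. Then there is a continuous $f\in\BV(\Om)$ such that
$\|u-f\|_{L^1(\Om)}\le\eps$ and
\[
\|D(u-f)\|(\Om)\le2\|Du\|^j(\Om)+\eps,\qquad\|Df\|^s\le\|Du\|^c,\qquad
\|D(u-f)\|^c(\Om)\le\eps.
\]
\end{proposition}

\begin{proof}
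Let $u_0:=u$. For $k\ge1$ we construct $u_k\in\BV(\Om)$ and $b_k\in\liploc(\Om)$ with
$|u_k-b_k|\le2^{-k}$, as follows. Take an optimal sequence $(v_i)$ for $u_{k-1}$. If
$k\ge2$, by Lemma \ref{lem:barrier} we can require that $|v_i-b_{k-1}|\le2^{2-k}$. Apply
Lemma \ref{lem:one step} to $u_{k-1}$ with some $\delta<2^{-k}$. Set $u_k:=w_i$ and
$b_k:=v_i$, where $i$ is so large that $\eps_i$ and $\|w_i-u_{k-1}\|_{L^1(\Om)}$ are less
than $2^{-k}\eps$.

The functions $b_k$, and hence also the $u_k$, converge uniformly to a continuous
function $f$, and $\|u-f\|_{L^1(\Om)}\le\eps$. The estimates \eqref{eq:step3} telescope:
\[
\sum_{k=1}^\infty\|D(u_k-u_{k-1})\|(\Om)\le2\|Du\|^j(\Om)+\eps.
\]
So $u_k\to f$ in the $\BV$ norm, and the first inequality of the claim holds. By
\eqref{eq:step1} and induction, $\|Du_k\|^s+\|D(u-u_k)\|^s\le\|Du\|^s$. This passes to
the limit, giving $\|Df\|^s+\|D(u-f)\|^s\le\|Du\|^s$. By Proposition
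\ref{prop:invariance}, $u-f$ and $u$ have the same jump part. Subtracting
$\|Du\|^{js}$ from both sides, we get
\[
\|Df\|^s+\|D(u-f)\|^c\le\|Du\|^c.
\]
On the other hand, \eqref{eq:step2} gives
$\|Df\|^s(\Om)=\lim_k\|Du_k\|^s(\Om)\ge\|Du\|^c(\Om)-\eps$. The other two inequalities
follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The upper bound in \eqref{eq:distance} is contained in Proposition
\ref{prop:continuous}. The lower bound holds because
$\|D(u-f)\|\ge\|D(u-f)\|^j=\|Du\|^j$ for continuous $f\in\BV(\Om)$.

To obtain the decomposition, let $u_1:=u$ and suppose that $u_k$ has been defined.
Proposition \ref{prop:continuous} gives a continuous $f_k\in\BV(\Om)$ with
$\|Df_k\|^s\le\|Du_k\|^c$ and $\|D(u_k-f_k)\|^c(\Om)\le2^{-k}$. Choose an open set
$W_k\subset\Om$ on which $\|Df_k\|^s$ is concentrated, such that
$\|Df_k\|(W_k)\le\|Du_k\|^c(\Om)+2^{-k}$. Apply Lemma \ref{lem:smooth} to $f_k$ and
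$W_k$, with $\omega=\eps=2^{-k}$, to get a function $h_k$. Put
\[
u_{k+1}:=u_k+h_k=(u_k-f_k)+(f_k+h_k).
\]
The function $f_k+h_k$ is continuous and $\|D(f_k+h_k)\|\ll\mu$. Therefore
$\|Du_{k+1}\|^c(\Om)\le2^{-k}$ by Proposition \ref{prop:invariance}. Since
$\|Dh_k\|(\Om)\le2\|Du_k\|^c(\Om)+3\cdot2^{-k}$, the series $h:=\sum_kh_k$ converges
both uniformly and in $\BV(\Om)$. Thus $h$ is continuous. The functions $w:=u+h$ and
$u_k$ all have the same jump part as $u$, and so by \eqref{eq:singular},
\[
\|Dw\|^c(\Om)=\lim_{k\to\infty}\|Du_k\|^s(\Om)-\|Du\|^{js}(\Om)
=\lim_{k\to\infty}\|Du_k\|^c(\Om)=0.
\]
Now $u=-h+w$ is the desired decomposition.
\end{proof}

Arguing componentwise, we get the same decomposition for maps into $\R^m$. The singular
parts of the two summands need not be mutually singular. Nevertheless, they never cancel.

\begin{proposition}\label{prop:additive}
If $f\in\BV(\Om;\R^m)$ is continuous and $w\in\SBV(\Om;\R^m)$, then
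\[
\|D(f+w)\|^s=\|Df\|^s+\|Dw\|^s.
\]
\end{proposition}

\begin{proof}
Let $W\subset\Om$ with $\mu(W)<\infty$. Suppose first that $\xi\in\BV(W;\R^m)$ takes
values in a set $Z$ whose points are at distance more than $2R>0$ from each other. We
claim that
\begin{equation}\label{eq:additive}
\|Df\|(W)+\|D\xi\|(W)\le\|D(f+\xi)\|(W).
\end{equation}
Let $0<\rho<R/2$ and $L:=R/(R-2\rho)$. For $z\in Z$, unit vectors $e$ and
$0\le a\le R$, define
\[
\Psi(z+ae):=\min\{a,(2\rho-a)_+\}\,e,\qquad\Phi(z+ae):=z+L(a-2\rho)_+\,e.
\]
Outside the balls $\overline B(z,R)$, let $\Psi(y):=0$ and $\Phi(y):=y$. Then $\Psi$ is
$1$-Lipschitz and $\Phi$ is $L$-Lipschitz. By Lemma \ref{lem:barrier}, there is
$b\in\liploc(W;\R^m)$ with $|b-f|\le\rho/2$ and $g_b\in L^1(W)$. Let $(v_i)$ be optimal
for $f+\xi$ in $W$, and put $y_i:=v_i-b$. Since $y_i\to\xi+(f-b)$ in $L^1$, also
\[
f_i:=b+\Psi\circ y_i\to f\quad\textrm{and}\quad\xi_i:=\Phi\circ y_i\to\xi
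\quad\textrm{in }L^1(W;\R^m),
\]
and the measure of $G_i:=\{\dist(y_i,Z)>\rho\}$ tends to zero. By locality, the following
hold a.e.:
\begin{align*}
g_{f_i}&=g_{v_i},& g_{\xi_i}&=0&&\textrm{where }\dist(y_i,Z)\le\rho,\\
g_{f_i}&\le g_{v_i}+2g_b,& g_{\xi_i}&=0&&\textrm{where }\rho<\dist(y_i,Z)\le2\rho,\\
g_{f_i}&=g_b,& g_{\xi_i}&\le L(g_{v_i}+g_b)&&\textrm{where }\dist(y_i,Z)>2\rho.
\end{align*}
Thus $g_{f_i}+g_{\xi_i}\le Lg_{v_i}+(L+1)g_b\chi_{G_i}$. Integrating, and letting
$i\to\infty$ and then $\rho\to0$, we obtain \eqref{eq:additive}.

Now let $A\subset\Om$ be a Borel set with $\mu(A)=0$, and let $\eps>0$. Choose
$W\supset A$ with $\mu(W)<\infty$ and $(\|Dw\|+\|D(f+w)\|)(W\setminus A)<\eps$. The
components of $w$ are in $\SBV(\Om)$, so $\|Dw^k\|^d(W)=\|Dw^k\|^d(W\setminus A)<\eps$.
Lemma \ref{lem:step}, applied to each component, gives a map $\xi$ as above with
$\|D(w-\xi)\|(W)\le3m\eps$. By \eqref{eq:additive},
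\[
\|Df\|(A)+\|Dw\|(A)\le\|D(f+w)\|(W)+6m\eps\le\|D(f+w)\|(A)+(6m+1)\eps.
\]
Let $\eps\to0$. The opposite inequality is the triangle inequality.
\end{proof}

Suppose that $u=f+w$ with $f$ and $w$ as in the proposition. If $m=1$, then
$\|Dw\|^s=\|Dw\|^{js}=\|Du\|^{js}$, and therefore
\begin{equation}\label{eq:cantor}
\|Du\|^c=\|Df\|^s.
\end{equation}
For $m\ge2$ we take \eqref{eq:cantor} as the definition of the Cantor part. It does not
depend on the decomposition: if also $u=f'+w'$, then the scalar case applied to the
components of $w'=(f-f')+w$ shows that $\|D(f-f')\|^s=0$.

\section{The approximation result}

We can now prove a more precise version of Theorem \ref{thm:main}, in which the size of
the correction is prescribed pointwise.

\begin{theorem}\label{thm:approximation}
Let $u\in\BV(\Om;\R^m)$ and $\eps>0$. Let $\omega\colon\Om\to[0,\infty)$ be continuous,
with $\|Du\|^c(\{\omega=0\})=0$. Then there are a continuous $h\in\BV(\Om;\R^m)$ and an
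open set $W\subset\{\omega>0\}$ such that $u+h\in\SBV(\Om;\R^m)$, $|h|\le\omega$,
$\mu(W)<\eps$, $h=0$ on $\Om\setminus W$, $\|Dh\|(\Om\setminus W)=0$, and
\[
\|D(u+h)\|(\Om)<\|Du\|(\Om)+\eps,\qquad\|Dh\|(\Om)<2\|Du\|^c(\Om)+\eps.
\]
If $m=1$, we can take $h\ge0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:structure}, write $u=f+w$ with $f\in\BV(\Om;\R^m)$ continuous and
$w\in\SBV(\Om;\R^m)$. By \eqref{eq:cantor}, the measure $\|Df\|^s=\|Du\|^c$ is
concentrated on a $\mu$-negligible Borel set $A\subset\{\omega>0\}$. Choose an open set
$W$ with $A\subset W\subset\{\omega>0\}$, $\mu(W)<\eps$ and
$(\|Df\|+\|Dw\|)(W\setminus A)<\eps/3$. Let $h$ be given by Lemma \ref{lem:smooth}, with
$\eps/3$ in place of $\eps$. Then
\[
\|Dh\|(\Om)<2\|Df\|(W)+\eps/3<2\|Du\|^c(\Om)+\eps.
\]
The map $f+h$ is continuous and $\|D(f+h)\|\ll\mu$. So $u+h=w+(f+h)$ belongs to
$\SBV(\Om;\R^m)$, by Proposition \ref{prop:invariance} applied to its components. By
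Proposition \ref{prop:additive},
\[
\|D(u+h)\|(W)<\|Dw\|(W)+\|Df\|(W)+\frac\eps3
<\|Dw\|(A)+\|Df\|(A)+\frac{2\eps}3=\|Du\|(A)+\frac{2\eps}3.
\]
On $\Om\setminus W$, the measures $\|D(u+h)\|$ and $\|Du\|$ coincide. This completes the
proof.
\end{proof}

The bound on $\|Dh\|(\Om)$ is optimal for every $u$. The argument is adapted from an
example in \cite[Section 5]{L-Appr}.

\begin{proposition}\label{prop:lower}
Let $u,h_i\in\BV(\Om;\R^m)$, where the $h_i$ are continuous, $h_i\to0$ in $L^1(\Om;\R^m)$
and $u+h_i\in\SBV(\Om;\R^m)$. Then $\liminf_i\|Dh_i\|(\Om)\ge2\|Du\|^c(\Om)$.
\end{proposition}

\begin{proof}
Fix a decomposition $u=f+w$ as above. Since $u=-h_i+(u+h_i)$ is another one, we have
$\|Dh_i\|^s=\|Du\|^c$ and $\|D(f+h_i)\|\ll\mu$. Let $A$ be a $\mu$-negligible Borel set on
which $\|Du\|^c$ is concentrated, and take $A\subset W\subset\Om$ with
$\|Df\|(W\setminus A)<\eps$. Then $\|Dh_i\|(A)=\|Du\|^c(\Om)$ and
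\[
\liminf_{i\to\infty}\|Dh_i\|(W\setminus A)\ge\liminf_{i\to\infty}\|D(f+h_i)\|(W)-\eps
\ge\|Df\|(W)-\eps\ge\|Du\|^c(\Om)-\eps.
\]
Add these and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u_i:=u+h_i$, where $h_i$ is given by Theorem \ref{thm:approximation} with
$\omega=\eps=1/i$. Then $h_i\to0$ uniformly and $\|h_i\|_{L^1(\Om)}\le1/i^2$. The first
condition now follows from lower semicontinuity, the third from Proposition
\ref{prop:invariance}, and the fourth from Proposition \ref{prop:lower}.
\end{proof}

In PI spaces, we obtain the following strengthening of the main result of \cite{L-Appr}.

\begin{corollary}\label{cor:PI}
Let $X$ be a PI space and let $u\in\BV(\Om)$. Then the functions $u_i=u+h_i$ in Theorem
\ref{thm:main} can be chosen so that in addition
\begin{itemize}
\item $u_i^\wedge=u^\wedge+h_i$ and $u_i^\vee=u^\vee+h_i$ everywhere in $\Om$, and so
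$S_{u_i}=S_u$,
\item $h_i\ge0$, and $h_i(y)\to0$ as $\Om\ni y\to x$ for every $x\in\partial\Om$,
\item $\mu(\{h_i\ne0\})\to0$ and $\limsup_i\|Du\|(\{h_i\ne0\})\le\|Du\|^c(\Om)$.
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:PI}, $\|Du\|^c=\|Du\||_A$ for some Borel set $A\subset\Om$. Take
open sets $A\subset U_i\subset\Om$ with $\|Du\|(U_i)<\|Du\|^c(\Om)+1/i$, and use
$\omega=\min\{1/i,\dist(\cdot,X\setminus U_i)\}$ in the preceding proof. The first
condition holds because $h_i$ is continuous.
\end{proof}

The next two examples show that nothing better than continuity can be asked of the
correction, and that in general the Cantor part cannot be separated from the jumps.

\begin{example}\label{ex:modulus}
Let $\kappa$ be any increasing function on $(0,\infty)$ with $\kappa(0+)=0$. Construct a
Cantor set in $[0,1]$ whose $k$th generation $C_k$ consists of $2^k$ intervals of length
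$\ell_k$, where $2^k(\ell_k+\kappa(\ell_k))\to0$. Let $u$ be the associated Cantor function
on $\Om:=(-1,2)\subset\R$. Suppose that $u+h\in\SBV(\Om)$ and that
$|h(x)-h(y)|\le M\kappa(|x-y|)$ for all $x\ne y$. Then $u+h$ is absolutely continuous.
Summing the increments of $u$ over the intervals of $C_k$, we reach the contradiction
\[
1\le\int_{C_k}|(u+h)'|\,dx+M2^k\kappa(\ell_k)\to0.
\]
\end{example}

\begin{example}\label{ex:comb}
Let $C$ be the ternary Cantor set, $c$ the Cantor function and $\sigma:=Dc$. Consider the
comb $X:=([0,1]\times\{0\})\cup(C\times[0,1])\subset\R^2$, where $\mu$ is $\Leb$ on the base
and $\sigma\otimes\Leb$ on the teeth. We regard $\sigma$ as a measure on the base. For
Lipschitz $v$, we have $g_v=|\partial_1v|$ a.e.\ on the base and $g_v=|\partial_2v|$ a.e.\
on the teeth. Hence $f(x,y):=c(x)$ satisfies $\|Df\|=\sigma$.

The function $w:=\chi_{\{y>0\}}$ also satisfies $\|Dw\|=\sigma$. Indeed, the approximations
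$\min\{1,iy\}$ give $\|Dw\|\le\sigma$. Conversely, by Helly's theorem, a subsequence of any
optimal sequence tends to zero at all but countably many points of the base, and thus
$\sigma$-a.e. Integration along the teeth then gives $\|Dw\|(X)\ge1$.

Since $\nu_w=\sigma\otimes\Leb|_{(0,1)}$, we have $w\in\SBV(X)$. For $u:=f+w$, Proposition
\ref{prop:invariance} and \eqref{eq:cantor} now give $\|Du\|^j=\|Du\|^c=\sigma$.
\end{example}

Finally, when there are no jumps, the approximating functions can be taken from the
Newton-Sobolev space $N^{1,1}(\Om)$. Recall that this is the space of integrable functions
with an integrable upper gradient, and that it is complete \cite[Chapter 1]{BB}.

\begin{corollary}
Let $u\in\BV(\Om)$ with $\|Du\|^j=0$, and let $\eps>0$. Then there is a continuous function
$h$ with $0\le h\le\eps$ such that $u+h$ agrees a.e.\ with some $v\in N^{1,1}(\Om)$
satisfying $\int_\Om g_v\,d\mu\le\|Du\|(\Om)+2\eps$.
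\end{corollary}

\begin{proof}
By \eqref{eq:distance}, $u$ is the sum of an absolutely convergent series $\sum_{k\ge1}f_k$
in $\BV(\Om)$, with continuous $f_k$ and $\sum_k\|Df_k\|(\Om)\le\|Du\|(\Om)+\eps$. Apply
Lemma \ref{lem:smooth} to each $f_k$, with $W=\Om$ and with $2^{-k}\eps$ in place of $\omega$
and $\eps$, to get functions $h_k\ge0$. Then $h:=\sum_kh_k$ converges uniformly, and
$v:=\sum_k(f_k+h_k)$ converges in $N^{1,1}(\Om)$ and satisfies the stated bound.
\end{proof}

\end{document}
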